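\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\Z{{\mathbb{Z}}}
\def\F{{\mathbb{F}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\PP{{\mathbb{P}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[Watkins's conjecture for quadratic twists]{A short proof of Watkins's conjecture for quadratic twists of elliptic curves with prime power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G18, 11G40}
\keywords{Watkins's conjecture, modular degree, quadratic twists, descent}

\begin{abstract}
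Watkins conjectured that $2^r$ divides the modular degree of an elliptic curve over $\Q$ of rank $r$. Caro established this for the quadratic twists of curves with prime power conductor and a rational point of order $2$. We give a short proof that treats all these curves at once. It uses no classification or tables, and no computation of Manin constants, minimal discriminants or Petersson norms. The required power of $2$ comes from a finite group of automorphisms of a modular curve.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Consider an elliptic curve $E/\Q$ of conductor $N$ and rank $r$. By modularity \cite{BCDT} there are non-constant morphisms $X_0(N)\to E$ over $\Q$ taking the cusp $i\infty$ to the origin. We fix one of least degree and call it $\phi_E$. Its degree $m_E$ is the \textit{modular degree} of $E$. We write $\nu_p$ for the $p$-adic valuation and $\omega(n)$ for the number of primes dividing $n$.

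\begin{conjecture}[Watkins \cite{Watkins}]
Every elliptic curve $E/\Q$ satisfies $r\leq\nu_2(m_E)$.
\end{conjecture}

Curves of odd modular degree were studied by Calegari \& Emerton \cite{CE}, Yazdani \cite{Yazdani} and Kazalicki \& Kohen \cite{KK}. For a curve with a rational point of order $2$, Esparza-Lozano \& Pasten \cite{EP} proved the conjecture for all twists by discriminants with sufficiently many prime factors. Caro removed this restriction when the conductor is a prime power. His result, which covers the congruent number curves, is the subject of this note.

\begin{theorem}[Caro \cite{Caro}]\label{main}
If $E/\Q$ has a rational point of order $2$ and some quadratic twist of $E$ has prime power conductor, then $\rank_\Z E(\Q)\leq\nu_2(m_E)$.
\end{theorem}

The proof in \cite{Caro} first lists the relevant curves of prime power conductor. It then estimates, family by family, the Petersson norms, minimal discriminants and Manin constants in the twisting formula of \cite{EP}. The untwisted curves require a separate argument with congruence numbers. Hatley \& Kundu \cite{HK} apply the same formula to curves of conductor $2^mp$. The recent preprint \cite{CLN} on Manin's conjecture concerns one of these ingredients. We need none of them.

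Instead, we compare both sides of the conjecture with one elementary function. For a prime $q$ and a nonzero integer $n$, put
\[
s(q)=\begin{cases}1&\text{if }q\equiv3\pmod 4,\\ 2&\text{otherwise,}\end{cases}
\qquad\qquad s(n)=\sum_{q\mid n}s(q).
\]
When $E$ has a rational point of order $2$, descent gives $r\leq s(N)-1$ (Lemma \ref{rank}). The matching bound for the modular degree needs no assumption on the torsion or on the shape of the conductor.

\begin{theorem}\label{degree}
Let $A/\Q$ be an elliptic curve of conductor $M$, let $D$ be a fundamental discriminant prime to $M$ (we allow $D=1$), and let $E=A^{(D)}$ be the quadratic twist. Assume that $L(E,1)=0$.
\begin{itemize}
\item[(I)] We have $\nu_2(m_E)\geq s(D)$.
\item[(II)] If $M$ is a square modulo every odd prime dividing $D$, and the root number of $E$ is $(-1)^{s(D)+1}$, then $\nu_2(m_E)\geq s(D)+1$.
\end{itemize}
\end{theorem}

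If $M$ is a prime power, the bound in (I) falls short of $s(N)-1$ by at most one. A curve whose rank exceeds $s(D)$ turns out to satisfy the hypotheses of (II), and Theorem \ref{main} follows.

Several ideas below come from earlier work. Factoring $\phi_E$ through a quotient by involutions, and using $L(E,1)=0$ to control the Fricke involution, is the method of \cite[Section 2]{CE}; the case $D=1$ of Theorem \ref{degree} is proved there. That method was extended by Dummigan \& Krishnamoorthy \cite{DK} and combined with descent by Caro \& Pasten \cite{CP}. Our factor $2$ at a prime $q\equiv3\pmod4$ is a geometric form of the congruence between a newform and its twist, as used in \cite{Yazdani} and \cite[Section 5]{Caro}. The appearance of the Steinberg representation in level $q$ is well known; see \cite{IL,MS}. What we add is a factor $4$ at each remaining prime of $D$, together with the observation that a factor $2$ suffices when $q\equiv3\pmod 4$.

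\section{Preliminaries}

\subsection{Degrees of maps to an elliptic curve}
For holomorphic differentials on a compact Riemann surface we put $\langle\alpha,\beta\rangle=i\int\alpha\wedge\overline\beta$. Let $\omega_E$ be any nonzero invariant differential on $E$.

\begin{lemma}\label{integral}
Let $\psi:Y\to E(\C)$ be a non-constant map of compact Riemann surfaces and $\Omega=\psi^*\omega_E$. Let $H$ be a finite group of automorphisms of $Y$ with $\psi\circ h=\psi$ for all $h\in H$, and let $\gamma$ be an automorphism of $Y$ normalizing $H$. Then
\[
\frac{\deg\psi}{|H|}\cdot\frac{\langle\gamma^*\Omega,\Omega\rangle}{\langle\Omega,\Omega\rangle}
\]
is an algebraic integer.
\end{lemma}
\begin{proof}
Both $\psi$ and $\gamma$ descend to $Y/H$, so we may assume $H=1$. The operator $\psi_*\gamma^*\psi^*$ preserves the lattice $H^1(E(\C),\Z)$ and the line $\C\omega_E$. Hence it multiplies $\omega_E$ by an algebraic integer $\lambda$. The projection formula gives $\langle\gamma^*\Omega,\Omega\rangle=\lambda\langle\omega_E,\omega_E\rangle$ and $\langle\Omega,\Omega\rangle=\deg\psi\cdot\langle\omega_E,\omega_E\rangle$, so the number in question is $\lambda$.
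\end{proof}

\subsection{The $L$-function}
Let $f$ be the newform of $E$ and $\varepsilon$ its root number. The differential $\phi_E^*\omega_E$ is a multiple of $f(z)dz$, and the Fricke involution $w_N$ multiplies it by $-\varepsilon$. Its integral from $0$ to $i\infty$ is a multiple of $L(E,1)$. As $w_N$ exchanges these two cusps, we have
\begin{equation}\label{fricke}
\phi_E\circ w_N=-\varepsilon\,\phi_E\qquad\text{whenever }L(E,1)=0.
\end{equation}
Let $r_2\geq r$ be the $\Z_2$-corank of the $2^\infty$-Selmer group of $E$. Apart from modularity and textbook material, we quote two results, both valid for every $E/\Q$.
\begin{itemize}
\item \textit{The theorem of Gross--Zagier and Kolyvagin} \cite[Theorem 3.22]{Darmon}: if $r>0$, then $L(E,1)=0$.
\item \textit{Monsky's parity theorem} \cite{Monsky} (see also \cite[Theorem 1.4]{DD}): $\varepsilon=(-1)^{r_2}$.
\end{itemize}
The first also enters the proof in \cite{Caro}, through \cite{KK}. The second is needed only when equality holds in the next lemma.

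\subsection{The Mordell-Weil rank}
The following refines the bound $r\leq2\omega(N)-1$ used in \cite{Caro}.

\begin{lemma}\label{rank}
If $E$ has a rational point of order $2$, then $r\leq r_2\leq s(N)-1$. If moreover $r=s(N)-1$, then every prime $p\mid N$ with $s(p)=2$ is a square modulo every odd prime $q\neq p$ dividing $N$.
\end{lemma}
\begin{proof}
Write $E$ and its $2$-isogenous curve as
\[
E:y^2=x(x^2+ax+b),\qquad E':y'^2=x'\big((x'-a)^2-4b\big).
\]
At each place $v$, the function $x$ induces a homomorphism $E(\Q_v)\to\Q_v^\times/\Q_v^{\times2}$. Its kernel is infinite, so every class in its image comes from an affine point with $x\neq0$. Let $S\subset\Q^\times/\Q^{\times2}$ consist of the classes lying in this image for all $v$, and define $S'$ in the same way from $E'$. These are the Selmer groups of the two isogenies \cite[Section X.4]{Silverman}. The standard exact sequence
\[
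0\to\Z/2\Z\to E(\Q)[2]\to\Z/2\Z\to S'\to\Sel_2(E)\to S
\]
gives $r_2\leq\dim\Sel_2(E)-\dim E(\Q)[2]\leq\dim S+\dim S'-2$.

Let $\ell\nmid N$ be a prime, possibly $2$. On the smooth model of $E$ over $\Z_\ell$, the divisor of $x$ is twice a horizontal divisor plus a multiple of the special fibre. So the parity of $\nu_\ell(x(P))$ is independent of $P$, and taking $P\in2E(\Q_\ell)$ shows that it is even. The same holds for $E'$. Thus $S+S'$ lies in the span of $-1$ and the primes dividing $N$.

For points of $E(\Q_v)$ and $E'(\Q_v)$ with $xx'\neq0$, the two equations give
\[
(2x+a-x')^2-x\,(2y/x)^2-x'\,(y'/x')^2+xx'\cdot2^2=0.
\]
The norm form of the quaternion algebra $(x,x')$ is therefore isotropic. Hence $S$ and $S'$ are orthogonal for every Hilbert symbol $(\ ,\ )_v$, a classical case of local duality. In particular, each $c\in S\cap S'$ satisfies $(c,-1)_v=(c,c)_v=1$ for all $v$. So $c$ is positive and has even valuation at the primes $q\equiv3\pmod4$. Thus $S\cap S'$ lies in the span of the $s(N)-\omega(N)$ primes $p\mid N$ with $s(p)=2$, and
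\[
\dim S+\dim S'=\dim(S+S')+\dim(S\cap S')\leq(\omega(N)+1)+(s(N)-\omega(N)).
\]
This proves the bound. If it is attained, both inclusions are equalities. Then $p\in S\cap S'$ and $q\in S+S'$, whence $\left(\frac pq\right)=(p,q)_q=1$.
\end{proof}

\section{Lower bounds for the $2$-adic valuation of the modular degree}
In this section we prove Theorem \ref{degree}, and we keep its notation and the assumption $L(E,1)=0$. Put $n=|D|$, let $d$ be the odd part of $n$, and let $\chi$ be the primitive character modulo $n$ attached to $D$. If $g$ is the newform of $A$, then $N=Mn^2$ and $a_k(f)=\chi(k)a_k(g)$ for all $k$.

\subsection{A cover of $X_0(N)$}
We regard matrices as M\"obius transformations. Let $\Gamma^+$ be the group generated by $\Gamma_0(M)$ and $W:z\mapsto-1/(Mz)$. It contains $\Gamma_0(M)$ with index $2$, because $M>1$. Since $M$ is prime to $n$, reduction gives a homomorphism $\Gamma^+\to\PGL_2(\Z/n\Z)$. Let $\Delta$ be the intersection of its kernel with $\Gamma_0(M)$, and let $Y$ be the compact modular curve of $\Delta$. The finite group $G^+=\Gamma^+/\Delta$ acts faithfully on $Y$. As $\Gamma_0(M)$ surjects onto $\SL_2(\Z/n\Z)/\{\pm1\}$, we have
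\[
G:=\Gamma_0(M)/\Delta=\prod_{q\mid n}G_q,
\]
where $G_q$ consists of the elements that are trivial modulo the prime-to-$q$ part of $n$. Each $G_q$ is normal in $G^+$. For odd $q$ we identify $G_q$ with $\PSL_2(\F_q)$, the group of M\"obius transformations of $\PP^1(\F_q)$ with square determinant.

The substitution $z\mapsto z/n$ conjugates the elements of $\Gamma_0(M)$ that are diagonal modulo $n$ onto $\Gamma_0(N)$, and it conjugates $W$ to $w_N$. So it defines a map $\pi:Y\to X_0(N)$, which is the quotient by the diagonal subgroup of $G$. That subgroup is isomorphic to the group of squares in $(\Z/n\Z)^\times$, and $n/d\in\{1,4,8\}$. Hence, if we put
\[
\phi=\phi_E\circ\pi,\qquad\psi=[d]\circ\phi,\qquad\Omega=\psi^*\omega_E,
\]
then
\begin{equation}\label{deg}
\deg\psi=d^2\,m_E\prod_{q\mid d}\frac{q-1}{2}.
\end{equation}

Extend $\chi$ by zero from $(\Z/n\Z)^\times$ to $\PP^1(\Z/n\Z)$. It factors as $\chi_2\prod_{q\mid d}\chi_q$. Here $\chi_q$ is the Legendre symbol with $\chi_q(0)=\chi_q(\infty)=0$, and $\chi_2$ is the factor at $2$, equal to $1$ if $n$ is odd.

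\begin{lemma}\label{model}
There is a linear map $\eta$, from functions on $\PP^1(\Z/n\Z)$ to holomorphic differentials on $Y$, such that $\eta(\chi)=\Omega$ and $\gamma^*\eta(c)=\eta(c\circ\gamma)$ for all $\gamma\in G$. If $\gamma=\prod_{q\mid d}\gamma_q$ with $\gamma_q\in G_q$, then
\begin{equation}\label{ratio}
\frac{\langle\gamma^*\Omega,\Omega\rangle}{\langle\Omega,\Omega\rangle}=\prod_{q\mid d}\frac{J(\gamma_q)}{q-1},
\qquad\text{where }J(\gamma_q)=\sum_{x\in\PP^1(\F_q)}\chi_q(x)\chi_q(\gamma_qx).
\end{equation}
\end{lemma}
\begin{proof}
The group $G$ is transitive on $\PP^1(\Z/n\Z)$, and the stabilizer of $0$ fixes $\eta_0=g(z/n)dz$. We may therefore define $\eta_x=\gamma^*\eta_0$ for any $\gamma\in G$ with $\gamma x=0$. Then $\eta(c)=\sum_xc(x)\eta_x$ has the required equivariance. Since $\chi$ is primitive,
\[
\eta(\chi)=\sum_{x\bmod n}\chi(x)\,g\Big(\frac{z-x}{n}\Big)dz
\]
is a nonzero Gauss sum times $f(z/n)dz$. After rescaling $\eta$ we have $\eta(\chi)=\Omega$.

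For $q\mid d$, let $V_q$ be the space of functions on $\PP^1(\F_q)$ with sum zero (the Steinberg representation). It contains $\chi_q$, and it is irreducible because $G_q$ is doubly transitive. So $\bigotimes_{q\mid d}V_q$ is irreducible under $\prod_{q\mid d}G_q$. By Schur's lemma, the invariant Hermitian form $\langle\eta(\chi_2c),\eta(\chi_2c')\rangle$ on this space is a multiple of $\sum_xc(x)\overline{c'(x)}$. This gives \eqref{ratio}.
\end{proof}

\subsection{Symmetries of $\psi$}

\begin{lemma}\label{symmetry}
The map $\psi$ has the following properties.
\begin{itemize}
\item[(a)] $\psi\circ W=-\varepsilon\psi$.
\item[(b)] If $q\mid d$ and $\sigma\in G_q$ has the form $x\mapsto a/x$, then $\psi\circ\sigma=\chi_q(a)\psi$.
\item[(c)] If $n$ is even, then $\psi\circ u=\psi$ for some $u\in G_2$ of order $4$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{fricke}. For the rest, recall that a map $Y\to E$ is determined by the pullback of $\omega_E$ and its value at one point.

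(b) Lemma \ref{model} gives $\sigma^*\Omega=\chi_q(a)\Omega$, so it suffices to show that $\psi(\sigma(i\infty))=0$. Let $U\subset G_q$ be the group of translations $x\mapsto x+j$. It is induced by translations of the upper half-plane, so it fixes $i\infty\in Y$. Since $\sum_{t\in U}\chi\circ t=0$, the map $\sum_{t\in U}\phi\circ t$ is constant, and its value at $i\infty$ is $0$. Thus $q\phi$, and with it $\psi$, vanishes at every fixed point of $U$. Now $W\sigma$ is diagonal modulo $q$, so it normalizes $U$, and $W\sigma(i\infty)$ is such a fixed point. By (a) we get $\psi(\sigma(i\infty))=0$.

(c) Put $k=Mn/4$ and
\[
u=\begin{pmatrix}1+k&-k\\k&1-k\end{pmatrix}\in\Gamma_0(M),
\qquad\text{so that}\qquad u(x)=x-\frac{k(x-1)^2}{1+k(x-1)}.
\]
The power $u^j$ is obtained by replacing $k$ with $jk$. As $d\mid k$ and $M$ is odd, $u$ defines an element of order $4$ in $G_2$. It fixes each $x\in(\Z/n\Z)^\times$, because $4\mid(x-1)^2$. Hence $\chi\circ u=\chi$ and $u^*\Omega=\Omega$. Since $u$ also fixes the cusp $1$, we have $\psi\circ u=\psi$.
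\end{proof}

\begin{lemma}\label{local}
For each $q\mid d$ there are a subgroup $H_q\subset G_q$ fixing $\psi$ and an element $\gamma_q\in G_q$ normalizing $H_q$ such that
\[
\nu_2\left(\frac{J(\gamma_q)}{2|H_q|}\right)=-s(q).
\]
\end{lemma}
\begin{proof}
If $q\equiv3\pmod4$, take $H_q=1$ and $\gamma_q(x)=x+1$. Then $J(\gamma_q)$ is a sum of $q-2$ signs, so it is odd.

If $q\equiv1\pmod4$, choose $\iota\in\F_q$ with $\iota^2=-1$ and take
\[
H_q=\{x\mapsto\pm x^{\pm1}\},\qquad\gamma_q(x)=\frac{x+\iota}{x-\iota}.
\]
These lie in $G_q$, because $-1$ and $-2\iota=(1-\iota)^2$ are squares. The group $H_q$ has order $4$ and is generated by $x\mapsto\pm1/x$, so it fixes $\psi$ by Lemma \ref{symmetry}(b). It is normalized by $\gamma_q$, since $\gamma_q(-x)=1/\gamma_q(x)$ and $\gamma_q(-1/x)=-\gamma_q(x)$. Therefore $\chi_q(x)\chi_q(\gamma_qx)$ is constant on the orbits of $H_q$. It vanishes exactly on the orbits $\{0,\infty\}$ and $\{\pm\iota\}$. Among the other orbits, $\{\pm1\}$ has two elements and the rest have four. Hence $J(\gamma_q)\equiv2\pmod4$, which is the classical congruence for a Jacobsthal sum.
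\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}]
Let $K\subset G^+$ be any subgroup that fixes $\psi$ and is trivial modulo $d$. It commutes with $\prod_{q\mid d}G_q$ and meets this group trivially. Apply Lemma \ref{integral} to $H=K\times\prod_{q\mid d}H_q$ and $\gamma=\prod_{q\mid d}\gamma_q$. By \eqref{deg} and \eqref{ratio}, the rational number
\[
\frac{d^2\,m_E}{|K|}\prod_{q\mid d}\frac{J(\gamma_q)}{2|H_q|}
\]
is an integer. Lemma \ref{local} then gives
\begin{equation}\label{key}
\nu_2(m_E)\geq s(d)+\nu_2(|K|).
\end{equation}
Let $u$ be as in Lemma \ref{symmetry}(c) if $n$ is even, and let $u=1$ otherwise. Taking $K=\langle u\rangle$ in \eqref{key} proves (I).

Assume the hypotheses of (II). For each $q\mid d$, the reduction $x\mapsto-1/(Mx)$ of $W$ has square determinant, so it is an involution $\sigma_q\in G_q$. Then $w=W\prod_{q\mid d}\sigma_q$ is trivial modulo $d$, and Lemma \ref{symmetry} gives
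\[
\psi\circ w=-\varepsilon\prod_{q\mid d}\chi_q(-1)\cdot\psi=-\varepsilon(-1)^{s(D)}\psi=\psi.
\]
Take $K=\langle u,w\rangle$. Since $w\notin G$, the subgroup $K\cap G$, which contains $u$, has index $2$ in $K$. So $|K|$ is divisible by $2|\langle u\rangle|$, and \eqref{key} proves (II).
\end{proof}

\section{The Main Result}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis, $E$ is the twist by a fundamental discriminant of a curve with good reduction outside one prime $p$. If $p$ divides this discriminant, we absorb the corresponding prime discriminant into the curve, which keeps the reduction good outside $p$. Thus $E=A^{(D)}$, where the conductor $M$ of $A$ is a power of $p$ and $p\nmid D$. As $N=MD^2$, Lemma \ref{rank} gives
\begin{equation}\label{chain}
r\leq r_2\leq s(N)-1=s(D)+s(p)-1\leq s(D)+1.
\end{equation}
We may assume $r>0$, so that $L(E,1)=0$ by Gross--Zagier and Kolyvagin. If $r\leq s(D)$, the result follows from Theorem \ref{degree}(I).

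Otherwise equality holds throughout \eqref{chain}. Then $s(p)=2$, and Lemma \ref{rank} shows that $p$, hence $M$, is a square modulo every odd prime dividing $D$. By Monsky's theorem, $\varepsilon=(-1)^{r_2}=(-1)^{s(D)+1}$. Theorem \ref{degree}(II) now gives $\nu_2(m_E)\geq s(D)+1=r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \textit{On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{CE} F. Calegari and M. Emerton, \textit{Elliptic curves of odd modular degree}, Israel J. Math. \textbf{169} (2009), 417--444.

\bibitem{Caro} J. Caro, \textit{Watkins's conjecture for quadratic twists of elliptic curves with prime power conductor}, J. Th\'eor. Nombres Bordeaux \textbf{37} (2025), 647--663; arXiv:2206.10008.

\bibitem{CP} J. Caro and H. Pasten, \textit{Watkins's conjecture for elliptic curves with non-split multiplicative reduction}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3245--3251.

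\bibitem{CLN} Z. Chi, S. Liu and P. Nie, \textit{On the Manin constant}, arXiv:2610.25672.

\bibitem{Darmon} H. Darmon, \textit{Rational points on modular elliptic curves}, CBMS Regional Conference Series in Mathematics 101, Amer. Math. Soc., 2004.

\bibitem{DD} T. Dokchitser and V. Dokchitser, \textit{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010), 567--596.

\bibitem{DK} N. Dummigan and S. Krishnamoorthy, \textit{Powers of $2$ in modular degrees of modular abelian varieties}, J. Number Theory \textbf{133} (2013), 501--522.

\bibitem{EP} J. A. Esparza-Lozano and H. Pasten, \textit{A conjecture of Watkins for quadratic twists}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2381--2385.

\bibitem{HK} J. Hatley and D. Kundu, \textit{Elliptic curves of conductor $2^mp$, quadratic twists, and Watkins' conjecture}, arXiv:2411.08321.

\bibitem{IL} B.-H. Im and M. Larsen, \textit{Realizing rational representations in Mordell-Weil groups}, arXiv:math/0401209.

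\bibitem{KK} M. Kazalicki and D. Kohen, \textit{On a special case of Watkins' conjecture}, Proc. Amer. Math. Soc. \textbf{146} (2018), 541--545; corrigendum, \textbf{147} (2019), 4563.

\bibitem{MS} P. Mercuri and R. Schoof, \textit{Modular forms invariant under non-split Cartan subgroups}, arXiv:1805.06873.

\bibitem{Monsky} P. Monsky, \textit{Generalizing the Birch--Stephens theorem. I. Modular curves}, Math. Z. \textbf{221} (1996), 415--420.

\bibitem{Silverman} J. H. Silverman, \textit{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Watkins} M. Watkins, \textit{Computing the modular degree of an elliptic curve}, Experiment. Math. \textbf{11} (2002), 487--502.

\bibitem{Yazdani} S. Yazdani, \textit{Modular abelian varieties of odd modular degree}, Algebra Number Theory \textbf{5} (2011), 37--62.

\end{thebibliography}
\end{document}
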